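\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\fa{{\mathfrak a}}
\def\d{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{\rho_*}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{The viscosity-capillarity limit for Van der Waals fluids:\\ a vanishing noise removes the elliptic region}
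\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vanishing viscosity-capillarity limit for a fluid with a Van der Waals pressure, whose Euler system changes type. The velocity receives small random kicks, whose total power may tend to zero. For the non-local Korteweg model in dimensions $1$, $2$ and $3$, for arbitrary data of bounded energy and on arbitrary time intervals, we prove that the density leaves the spinodal region and that the capillary energy vanishes. Every limit is therefore a dissipative measure-valued solution of the Euler system, with no residual capillary stress, carried by the states where $P'\geq0$. The elliptic region is also excluded for the local one-dimensional model of Slemrod. Without noise this exclusion is false. The proof applies to weak solutions and does not use uniqueness.
\end{abstract}

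\section{Introduction}

\subsection{Presentation of the models}

When viscosity and capillarity are neglected, an isothermal liquid-vapour flow obeys
$$
\d_t\rho+\div(\rho u)=0,\qquad \d_t(\rho u)+\div(\rho u\otimes u)+\n P(\rho)=0.
\leqno{(E)}
$$
The basic example of pressure is the Van der Waals law $P(\rho)=\frac{RT^*\rho}{b-\rho}-a\rho^2$. Below the critical temperature, $P'$ is negative on an interval, called the spinodal or elliptic region. It separates the vapour from the liquid, and the Cauchy problem for $(E)$ is ill-posed there.

We consider two regularizations of $(E)$. The first is the non-local Korteweg model of Rohde \cite{Ro}, on the torus $\T^d=(\R/\Z)^d$:
$$
\begin{cases}
\d_t\rho+\div(\rho u)=0,\\
\d_t(\rho u)+\div(\rho u\otimes u)-\ee\cA u+\n P(\rho)=\kappa\rho\n(\phi_\ee*\rho-\rho).
\end{cases}
\leqno{(NSR_\ee)}
$$
Here $\phi_\ee=\ee^{-d}\phi(\cdot/\ee)$, and $\cA u=\mu\Delta u+(\lambda+\mu)\n\div u$ with $\mu>0$ and $\nu=\lambda+2\mu>0$. The second is the local model of Slemrod \cite{Sl}, written in Lagrangian coordinates on $\T$ for the specific volume $\tau$ and the velocity $v$:
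$$
\d_t\tau-\d_xv=0,\qquad \d_tv+\d_xp(\tau)=\ee\nu\,\d_x^2v-\ee^2\kappa\,\d_x^3\tau.
\leqno{(S_\ee)}
$$
In both systems the effective capillarity is of the order of the square of the viscosity. This is the regime in which propagating phase boundaries and non-classical shocks occur.

\subsection{The Euler problem and the elliptic region}

The viscosity-capillarity criterion declares that the physical solutions of $(E)$ are the limits of these systems as $\ee\to0$. Charve and Haspot give this selection problem as a motivation for their comparison of the two kinds of capillarity \cite{CH1}, and they record in \cite{CH2} that it is open for a Van der Waals pressure.

The theory of phase boundaries \cite{LF} is mostly built on solutions with values in the liquid and the vapour only. A first question is whether the limit really avoids the elliptic region. The energy gives no answer, since a large solution can afford to fill the domain with spinodal states, or with interfaces at distance $\ee$ from one another. In fact the answer is negative: a constant spinodal state solves both systems for every $\ee$, and $(S_\ee)$ has steady states of amplitude $1$ and period $O(\ee)$ which oscillate through the elliptic region.

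These examples are unstable, so one expects a small noise to destroy them. We prove that it does so for every solution of bounded energy.

\subsection{Known results}

\subsubsection*{The limit for a monotone pressure}
In dimension one, large solutions of Korteweg systems converge to entropy solutions of $(E)$ by compensated compactness; see \cite{CH2} and Germain and LeFloch \cite{GL}. In higher dimensions, global vanishing viscosity limits are in general only known to be dissipative measure-valued solutions, even for $P(\rho)=\rho^\gamma$. We refer to \cite{GSW} for this notion.

\subsubsection*{Systems of mixed type}
Much is known on travelling waves and on the Riemann problem \cite{Sl,LF}. Joseph and LeFloch \cite{JL} treat large Riemann data by a self-similar regularization, and the stability of steady two-phase states is studied in \cite{CHNPS}. Measure-valued solutions for some systems of mixed type were constructed by Frid \cite{Fr}, and Frid and Liu \cite{FL} studied the oscillations produced by data in the elliptic region. The related limit for the Cahn--Hilliard equation was identified in \cite{BBMN} for well-prepared data. For stochastic Korteweg systems with fixed coefficients we refer to \cite{DPS}. We know of no earlier result which excludes the elliptic region in the viscosity-capillarity limit for general large data.

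\subsection{Notations and main results}

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $s_\pm=\max(\pm s,0)$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and set $\chi_R=\chi(\cdot/R)$. The Dirac mass at $t=k$ is denoted by ${\bf d}_k$. The letter $N$ stands for an exponent whose value is irrelevant.

Let $d\in\{1,2,3\}$ and $\kappa>0$. The kernel $\phi$ is an even, positive Schwartz function of integral $1$. We assume that $P\in C^2([0,\infty))$, that $P(0)=0$, and that $\Pi(\rho)=P(\rho)+\frac\kappa2\rho^2$ satisfies
\begin{equation}\label{H}
c_0(1+\rho^{\gamma-1})\leq\Pi'(\rho)\leq C_0(1+\rho^{\gamma-1})\qquad\mbox{for some }c_0,C_0>0,\ \gamma\geq4.
\end{equation}

\begin{rem}
As in \cite{Ha}, the Van der Waals law is kept up to a density arbitrarily close to $b$, and is then continued, here by a power law. Condition \eqref{H} then holds for $\kappa\geq2a$. The model of \cite{CH1} with interaction range $\ell$ amounts to replacing $(\kappa,\phi)$ by $(\kappa/\ell^2,\phi_\ell)$, so it is covered for every small $\ell$. No convexity of $P$ is required, and there may be several spinodal intervals.
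\end{rem}

Let $W''=P'/\rho$, with $W$ normalized so that $W\geq c\rho^\gamma$. The energy is
$$
E=\int_{\T^d}\Big(\frac12\rho|u|^2+W(\rho)\Big)dx+E^{cap},\qquad
E^{cap}=\frac\kappa4\int_{\T^d}\int_{\R^d}\phi(z)|\rho(x+\ee z)-\rho(x)|^2dz\,dx .
$$

We use a kick force, as is customary in statistical hydrodynamics \cite{KS}. Let $(\xi_k)_{k\geq1}$ be independent centred Gaussian vector fields of period $1/\ee$, with independent components of covariance
$$
\ee^d\sum_{\sigma\in2\pi\ee\Z^d}\la\sigma\ra^{-6}e^{i\sigma\cdot(x-y)} .
$$
They are stationary, and the moments of $\xi_k(x)$ and $\n\xi_k(x)$ are bounded uniformly for $\ee\le1$. As $\ee\to0$ they converge in law, locally uniformly, to Gaussian fields on $\R^d$ whose Cameron--Martin space is $H^3(\R^d)$.

\begin{defi}\label{sol}
A kicked solution of $(NSR_\ee)$ with intensity $\theta$ is a random pair $(\rho,u)$, with deterministic initial data, which has the following properties.
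\begin{enumerate}
\item On each interval $[k\ee,(k+1)\ee]$ it is a finite energy weak solution. That is, $0\le\rho\in L^\infty L^\gamma$, $u\in L^2H^1$, the density and the momentum are weakly continuous in time, the equations hold in distributions, and the energy inequality holds from the left endpoint to every later time of the interval.
\item At $t=k\ee$, $k\ge1$, the density is continuous and the momentum jumps by $\sqrt{\theta\ee}\,\rho\,\xi_k(x/\ee)$.
\item There is a filtration $(\cF_k)$ such that the solution on $[0,k\ee)$ is $\cF_k$-measurable, while $\xi_k$ is $\cF_{k+1}$-measurable and independent of $\cF_k$.
\end{enumerate}
\end{defi}

Between two kicks, $(NSR_\ee)$ is the Navier--Stokes system with the increasing pressure $\Pi$ and the smooth acceleration $\kappa\n\phi_\ee*\rho$. Weak solutions are provided by the Lions--Feireisl theory \cite{Li,Fe,Ha}, and a measurable selection on each interval gives a kicked solution. Our results do not depend on the construction. Since $\rho\in L^2$ and $u\in L^2H^1$, the mass equation holds in the renormalized sense and $\rho$ is continuous in time with values in $L^1$; see \cite{Li}.

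A kick adds on average at most $C\theta\ee\int\rho$ to the energy. Hence, if $E(0)\leq E_0$,
\begin{equation}\label{energy}
\E\Big[E(t)+\ee\min(\mu,\nu)\int_0^t\!\!\int_{\T^d}|\n u|^2\Big]\leq E_0+C\theta t .
\end{equation}
Thus $\theta$ measures the power of the noise. Our main result is the following.

\begin{thm}\label{main}
Let $T,E_0>0$ and $0<\theta_0\le1$. Let $(\rho_\ee,u_\ee)$ be any kicked solutions of $(NSR_\ee)$ with initial energies at most $E_0$ and intensities $\theta_\ee\in[\theta_0,1]$. Then for every $z\in\R^d$,
\begin{equation}\label{concl}
\lim_{\ee\to0}\ \E\int_0^T\!\!\int_{\T^d}\Big(\big[P'(\rho_\ee)\big]_-+|\rho_\ee(t,x+\ee z)-\rho_\ee(t,x)|^2\Big)dx\,dt=0 .
\end{equation}
In particular $\E\int_0^TE^{cap}dt\to0$. Moreover, there is a function $\theta_*(\ee)\to0$, depending only on $d,P,\phi,\kappa,\mu,\lambda$, such that the same conclusions hold for all $T$ and $E_0$ whenever $\theta_*(\ee)\leq\theta_\ee\leq1$.
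\end{thm}

When the power tends to zero, the limit solves the unforced Euler system.

\begin{cor}\label{coro}
Assume that $\theta_*(\ee)\le\theta_\ee\to0$, that the initial energies are at most $E_0$, and that the initial densities and momenta converge weakly to $(\rho_0,m_0)$. Realize the solutions on one probability space. Every sequence $\ee\to0$ has a subsequence along which, almost surely, the energy is bounded on bounded time intervals and the following holds. If bars denote weak limits in the sense of measures along any further subsequence, then
\begin{gather*}
\d_t\overline\rho+\div\overline{\rho u}=0,\qquad
\d_t\overline{\rho u}+\div\overline{\rho u\otimes u}+\n\overline{P(\rho)}=0,\qquad(\overline\rho,\overline{\rho u})_{|t=0}=(\rho_0,m_0),\\
\int_{\T^d}\Big(\frac12\overline{\rho|u|^2}+\overline{W(\rho)}\Big)\leq E_0\quad\mbox{for a.e. }t,
\end{gather*}
and the Young measure of the densities is carried by $\{P'\geq0\}$ at almost every $(t,x)$.
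\end{cor}

In particular, a solution of $(E)$ which lies in the elliptic region on a set of positive measure is never a strong limit, even if it is analytic.

For the local model we assume that $p\in C^2(\R)$, that $p'$ and $p''$ are bounded, and that $p'\leq-c_0<0$ outside a compact interval. The elliptic region is now $\{p'>0\}$. The system $(S_\ee)$ is semilinear parabolic with a Lipschitz nonlinearity, and is globally well-posed in $H^1\times L^2$. The kicks add $\sqrt{\theta\ee}\,\xi_k(x/\ee)$ to $v$.

\begin{thm}\label{local}
Let $(\tau_\ee,v_\ee)$ be the kicked solutions of $(S_\ee)$ with intensities $\theta_\ee\in[\theta_0,1]$, and assume that $(\tau_\ee,\ee\d_x\tau_\ee,v_\ee)_{|t=0}$ is bounded in $L^2(\T)$. Then for all $T>0$ and $z\in\R$,
$$
\lim_{\ee\to0}\ \E\int_0^T\!\!\int_\T\Big(\big[p'(\tau_\ee)\big]_++|\tau_\ee(t,x+\ee z)-\tau_\ee(t,x)|\Big)dx\,dt=0 .
$$
Here too, $\theta_0$ may be replaced by a suitable function $\theta_*(\ee)\to0$.
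\end{thm}

\begin{rem}
These results do not solve the whole selection problem. Oscillations at scales between $\ee$ and $1$ remain possible, so we do not prove that the limit is a weak solution of $(E)$. We do not exclude metastable states, nor the boundary of the spinodal region. The function $\theta_*$ comes from a compactness argument and is not explicit.
\end{rem}

The idea of the proof is as follows. Near a typical point and at the scale $\ee$, inequality \eqref{energy} says that the velocity gradient is $O(\sqrt\ee)$. This is also the size of the kicks. The density is therefore close to an equilibrium, and the normalized velocity fluctuation converges to a solution of the linearized system in which the noise is still present. This solution grows at most polynomially. As the fluid cannot anticipate the kicks, the equilibrium must be stable. Finally, a stable equilibrium is almost constant, and almost outside the spinodal region, on most of a large ball.

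Several ingredients have known ancestors. That extended dissipative systems spend most of their time near equilibria is the theme of Gallay and Slijep\v cevi\'c \cite{GS}. The avoidance of unstable points by noisy gradient systems is classical in finite dimension \cite{Pe}. We use pressure test functions in the manner of Lions \cite{Li}, the logarithmic convexity method of Knops and Payne \cite{KP}, and a variational growth rate as in Guo and Tice \cite{GT}. Testing stability with the modulus of a derivative follows Sternberg and Zumbrun \cite{SZ}; see \cite{CCS} for related estimates on stable solutions of non-local equations.

The article is organized as follows. Section \ref{s2} contains the a priori estimates and the linearization. Section \ref{s3} deals with the stability of equilibria. Theorem \ref{main} and its corollary are proved in Section \ref{s4}, and Theorem \ref{local} in Section \ref{s5}. The appendix contains two linear well-posedness results.

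\section{A priori estimates}\label{s2}

We now use the variables $(t/\ee,x/\ee)$, still denoted by $(t,x)$. With $\delta=\sqrt{\theta\ee}$, the system reads
\begin{equation}\label{micro}
\begin{cases}
\d_t\rho+\div(\rho u)=0,\\
\d_t(\rho u)+\div(\rho u\otimes u)-\cA u+\n\Pi(\rho)=\kappa\rho\n\phi*\rho+\delta\rho\sum_k\xi_k{\bf d}_k ,
\end{cases}
\end{equation}
and the unknowns are periodic functions on $\R^d$.

\subsection{Preliminary results}

Let $k_1=\lceil T/\ee\rceil+1$. Choose $k_0$ uniformly in $\{2,\dots,k_1\}$ and $x_0$ uniformly in a period cell, independently of everything else, and move the origin to $(k_0,x_0)$. The translated solution is defined for $t\geq-2$. Given $R_1\geq1$, we set
$$
\varpi(t,x)=\la t\ra^{-3}\la x\ra^{-d-1/3},\qquad m_R=\frac1{|B_R|}\int_{-1}^0\int_{B_R}\rho ,
$$
and, with the convention $0/0=0$,
\begin{multline}\label{Z}
Z=\int_{-2}^\infty\!\int\varpi\big(\rho^\gamma+\rho|u|^2+\delta^{-2}|\n u|^2\big)
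+\sum_{k\geq-1}\int\varpi(k,\cdot)\big(|\xi_k|^4+|\n\xi_k|^4\big)\\
+\sum_{j\geq2}2^{-j/3}\frac{m_{R_1}}{m_{2^jR_1}} .
\end{multline}

\begin{lem}\label{lemZ}
If $E(0)\le E_0$ and $\theta\in[\theta_0,1]$, then $\E Z\leq C$ uniformly in $\ee$.
\end{lem}

\textbf{Proof: } We average \eqref{energy} over $(k_0,x_0)$. For $j\geq-2$ and any unit ball $B$, this gives
$$
\E\int_j^{j+1}\!\!\int_B(\rho^\gamma+\rho|u|^2)\leq C(j+3),\qquad
\E\int_j^{j+1}\!\!\int_B|\n u|^2\leq\frac{C(j+3)}{k_1-1}\leq C(j+3)\delta^2 .
$$
This bounds the first term of $Z$. The second is bounded by the Gaussian moments.

Let $m_R(x)$ be the average centred at $x$. Let $R\geq3R_1$ and let $B$ be a ball of radius $R/3$. Since $B+B_{R_1}\subset B_R(x)$ for all $x\in B$, we have $\int_Bm_{R_1}\leq|B_R|\inf_Bm_R$. So the mean of $m_{R_1}/m_R$ over $B$ is at most $3^d$. The same is then true over a period cell, which bounds the last term. $\blacksquare$

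\begin{defi}
An equilibrium is a locally bounded function $\rs\geq0$ on $\R^d$, not identically zero, such that $\int_{B_R}\rs$ grows at most polynomially and
\begin{equation}\label{eq}
\n\Pi(\rs)=\kappa\rs\n\phi*\rs .
\end{equation}
It is stable if the operator $\cL q=W''(\rs)q+\kappa(q-\phi*q)$ is nonnegative on $L^2(\R^d)$.
\end{defi}

\begin{lem}\label{lemeq}
The non-constant equilibria take their values in one compact subinterval of $(0,\infty)$, and they are uniformly Lipschitz. Every equilibrium satisfies $\cL\,\d_i\rs=0$.
\end{lem}

\textbf{Proof: } By \eqref{H} and \eqref{eq}, $\rs$ is locally Lipschitz and $|\n\rs|\leq C_R\rs$ on $B_R$. Hence $\rs>0$. As $\Pi'/\rho=W''+\kappa$, there is a constant $c$ such that
\begin{equation}\label{eq2}
W'(\rs)+\kappa\rs=\kappa\phi*\rs+c .
\end{equation}
Since $W'$ is superlinear, $\rs\leq\frac12\phi*\rs+C$, and so $\rs\leq2^{-n}\phi^{*n}*\rs+2C$ for all $n$. The function $\phi*\rs$ grows polynomially in $x$, and each moment of $\phi^{*n}$ grows polynomially in $n$. Letting $n\to\infty$ shows that $\rs$ is bounded. Also $\inf\rs>0$, because $W'(0^+)=-\infty$.

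Now \eqref{eq2} gives $W'(\sup\rs)\leq c\leq W'(\inf\rs)$. The function $W'$ is strictly increasing near $0$ and near $\infty$, with infinite limits. So if $\inf\rs<\sup\rs$, both numbers lie in a fixed compact subinterval of $(0,\infty)$. The Lipschitz bound follows from \eqref{eq}, and the last assertion by differentiating \eqref{eq2}. $\blacksquare$\\

To an equilibrium we associate the symmetric form $\cQ$ and the operator $\cB$ given by
$$
\cQ(V,\psi)=\la\cB V,\psi\ra=\int\cL\,\div(\rs V)\ \div(\rs\psi).
$$
Since $\cL\,\d_i\rs=0$, we have
$$
\cL\,\div(\rs V)(x)=\cL(\rs\div V)(x)+\kappa\int\phi(x-y)\big(V(x)-V(y)\big)\cdot\n\rs(y)\,dy .
$$
Consequently, for every $N\geq0$,
\begin{equation}\label{Lest}
\|\la x\ra^{-N}\cL\,\div(\rs V)\|_{L^2}\leq C_N\|\la x\ra^{-N}\n V\|_{L^2}.
\end{equation}

\begin{defi}
A tempered response of $\rs$ to the kicks $(\zeta_k)_{k\geq0}$ is a field $V\in L^2_{loc}([-1,\infty);H^1_{loc})$ such that $\la t\ra^{-N}\la x\ra^{-N}\n V\in L^2$ for some $N$, and such that for all $\psi\in C_c^\infty(\R^d)^d$, in distributions on $(-1,\infty)$,
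\begin{equation}\label{lin}
\frac d{dt}\Big(\frac d{dt}\la\rs V,\psi\ra-\la\cA V,\psi\ra-\sum_{k\geq0}\la\rs\zeta_k,\psi\ra{\bf d}_k\Big)+\cQ(V,\psi)=0 .
\end{equation}
\end{defi}

We observe the fluid in a moving frame. Let $\bar u(t)$ be the mean of $u(t)$ over $B_1$, and let $U+At$ be the orthogonal projection of $\bar u$ onto the affine functions in $L^2(-1,0)$. With $X(t)=Ut+At^2/2$, we put
\begin{equation}\label{frame}
\begin{gathered}
r(t,x)=\rho(t,x+X(t)),\qquad v(t,x)=u(t,x+X(t))-X'(t),\\
\zeta_k(x)=\xi_k(x+X(k)).
\end{gathered}
\end{equation}
The frame depends only on the solution for $t<0$. The pair $(r,v)$ solves \eqref{micro} with the kicks $\zeta_k$ and the additional force $-rA$. The main result of this section is deterministic.

\begin{prop}\label{linprop}
Consider a sequence of periodic weak solutions of \eqref{micro} on $t\geq-2$, with $\delta_n\to0$, such that $Z$ is bounded above and $m_{R_1}$ is bounded away from zero. Then along a subsequence:
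\begin{itemize}
\item $U_n$ converges, $A_n\to0$, and $\zeta_{n,k}\to\zeta_k$ locally uniformly for each $k$;
\item $r_n\to\rs$ in $L^1_{loc}([-1,\infty)\times\R^d)$, where $\rs$ is an equilibrium;
\item $v_n/\delta_n$ converges weakly in $L^2_{loc}([-1,\infty);H^1_{loc})$ to a tempered response of $\rs$ to $(\zeta_k)_{k\ge0}$.
\end{itemize}
\end{prop}

\subsection{Proof of the proposition}

We omit the index $n$. We fix $T_1>0$, on which the constants may depend; a diagonal extraction in $T_1$ and in the radii below is understood.

Let $D(t)^2=\int\la x\ra^{-d-1/3}|\n u(t)|^2dx$. By \eqref{Z}, we can choose non-integer times $t_-\in(-2,-1)$ and $t_+\in(T_1,T_1+1)$, depending on $n$, at which $D\leq C\delta$ and the weakly continuous momentum equals the product $\rho u$. We write
$$
I=[t_-,t_+],\qquad[f]=\|f\|_{L^2(I)}+|f(t_-)|+|f(t_+)| .
$$
By the Poincar\'e inequality, for $R\geq1$,
\begin{equation}\label{poinc}
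\|u(t)-\bar u(t)\|_{H^1(B_R)}\leq CR^ND(t),\qquad[D]\leq C\delta .
\end{equation}

\subsubsection{Step 1: The mean velocity is almost constant}

We have $\d_t\rho^2+\div(\rho^2u)+\rho^2\div u=0$, with $\rho^2|u|\leq\rho^3+\rho|u|^2$ and $\rho^2|\n u|\leq\rho^4+|\n u|^2$. Testing with $\chi_R$ and using \eqref{Z} and $\gamma\geq4$, we get
\begin{equation}\label{L2}
\sup_{t\in I}\int_{B_R}\rho^2\leq CR^{d+1/3}.
\end{equation}

Let $M_R=\int\rho\chi_R$ and $J_R=\int\rho u\chi_R$. Since $\n\phi$ is odd,
\begin{equation}\label{sym}
\int\chi_R\,\rho\n\phi*\rho=\frac12\iint\n\phi(x-y)\big(\chi_R(x)-\chi_R(y)\big)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
So in the equations for $M_R$ and $J_R$, every term except the kicks gains a factor $1/R$. By \eqref{Z},
$$
{\rm osc}_I\,M_R\leq CR^{d-2/3},\qquad{\rm osc}_I\,J_R\leq CR^{d-2/3}+C_R\delta .
$$
Take $R=2^jR_1$ large. The last term of $Z$ gives $m_R\geq cR^{-1/3}$, so that $M_R\geq cR^{d-1/3}$ on $I$. By \eqref{poinc} and \eqref{L2}, $[J_R/M_R-\bar u]\leq C_R\delta$.

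Using one fixed value of $R$, we see that $[\bar u]\leq C$. For every large $R=2^jR_1$ it follows that $\inf_I|J_R/M_R|\leq C+C_R\delta$, and then that
$$
{\rm osc}_I\,(J_R/M_R)\leq CR^{-1/3}+C_R\delta .
$$
Letting $n\to\infty$ and then $R\to\infty$, we obtain $\inf_{c\in\R^d}[\bar u-c]\to0$. Therefore $U$ is bounded, $A\to0$, and
$$
\Lambda\overset{def}{=}\delta+[\beta]\longrightarrow0,\qquad\mbox{where }\beta(t)=\bar u(t)-U-At .
$$
The path $X$ is bounded on $I$, so $r$ satisfies \eqref{L2}, and
\begin{equation}\label{vest}
\|v(t)-\beta(t)\|_{H^1(B_R)}\leq CR^ND(t),\qquad\big[\,\|v\|_{H^1(B_R)}\big]\leq CR^N\Lambda .
\end{equation}
Each $\zeta_k$ is bounded in $W^{1,4}_{loc}$, and so converges locally uniformly along a subsequence.

\subsubsection{Step 2: Pressure estimates}

Let $g$ be a smooth radial probability density supported in $B_1$. Let $G$ be the radial vector field, supported in $\overline{B_1}$, such that $\div(G*h)=h-g*h$. It is odd, and convolution with $G$ maps $L^s$ into $W^{1,s}$ for $1<s<\infty$. We define
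$$
H=g*\Pi(r)+\sum_iG_i*(\kappa r\,\d_i\phi*r-rA_i).
$$
By \eqref{Z} and \eqref{L2}, $H$ is bounded in $L^1(I;W^{1,4}_{loc})$, hence in $L^1(I;C^{1/4}_{loc})$.

Let $\omega\in C_c^\infty(\R^d)$ and $f\in L^\infty(\R^d)$, and let $\Theta$ be smooth with $\Theta'$ compactly supported. We claim that $h=\omega(\Theta(r)-f)$ satisfies
\begin{equation}\label{press}
\Big|\int_I\int h\,\big(\Pi(r)-H\big)\Big|\leq C\Lambda\Big(\Lambda+\sup_I\|h\|_{L^2}\Big).
\end{equation}
Indeed, the renormalized equation gives
\begin{equation}\label{dth}
\d_th=-\div(\omega\Theta(r)v)+\Theta(r)v\cdot\n\omega+\omega\big(\Theta(r)-r\Theta'(r)\big)\div v .
\end{equation}
We test the momentum equation on $I$ with $G*h$, which is justified by mollification in $x$. The pressure, the non-local force and $-rA$ produce the integral in \eqref{press}. We bound the other terms by \eqref{L2}, \eqref{vest} and $H^1_{loc}\subset L^6_{loc}$, all norms being local in space.
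\begin{itemize}
\item The field $rv\otimes v$ is $O(\Lambda^2)$ in $L^1L^{6/5}$, and $\n G*h$ is bounded in $L^\infty L^6$.
\item The field $rv$ is $O(\Lambda)$ in $L^2L^{3/2}$, and $G*\d_th$ is $O(\Lambda)$ in $L^2L^3$ by \eqref{dth}.
\item The viscous term, the kicks and the boundary terms at $t_\pm$ are at most $C\Lambda\sup_I\|G*h\|_{H^1}\leq C\Lambda\sup_I\|h\|_{L^2}$.
\end{itemize}
This proves \eqref{press}. We use it twice.\\

\textbf{-High densities.} Take $f=0$, $\omega=\chi_R^2$ and $\Theta=\Theta_0^2$, where $0\le\Theta_0\le1$ vanishes on $[0,M/2]$ and equals $1$ on $[M,\infty)$. Let $S(t)=\int h$. Then $\|h\|_{L^2}^2\leq S$, and \eqref{dth} gives $|S'|\leq C\sqrt S\,\|v\|_{H^1(B_{2R})}$. Therefore
$$
\sup_IS\leq2\inf_IS+C\Lambda^2\leq\frac2{\Pi(M/2)}\int_I\int h\,\Pi(r)+C\Lambda^2 .
$$
Let $C_1$ bound $H$ in $L^1(I;L^\infty(B_{2R}))$; it does not depend on $M$. By \eqref{press},
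$$
\int_I\int h\,\Pi(r)\leq(C_1+1)\sup_IS+C_M\Lambda^2 .
$$
We fix $M=M(R)$ such that $\Pi(M/2)\geq4(C_1+1)$, and we obtain
\begin{equation}\label{high}
\int_I\int_{B_R}\Pi(r){\bf 1}_{r\geq M}\leq C_R\Lambda^2 .
\end{equation}

\textbf{-Strong convergence.} From now on $\Theta$ satisfies $0\leq\Theta(s)\leq s$, with $\Theta(s)=s$ for $s\leq M$, and is constant for large $s$. Since $\d_t\Theta(r)\to0$ in $L^2(I;H^{-1}_{loc})$, along a subsequence $\Theta(r(t))$ converges weakly-$*$ to a function $f(x)$, uniformly in $t\in I$. We use this $f$ in \eqref{press}, with $\omega\geq0$ supported in $B_R$. Bounded sets of $C^{1/4}(B_R)$ are precompact in $L^1(B_R)$, so $\int_I\int hH\to0$. Hence
$$
\int_I\int\omega\,\big(\Theta(r)-f\big)\big(\Pi(r)-\Pi(f)\big)\longrightarrow0 .
$$
Where $r\leq M$, the integrand is at least $c_0\omega(r-f)^2$. The rest of the integral tends to zero by \eqref{high}.

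Thus there is a locally bounded function $\rs(x)$, with $\rs\le M(R)$ on $B_R$, such that $\|r-\rs\|_{L^\gamma(I\times B_R)}\to0$ for all $R$. By the mass equation and \eqref{L2}, we also have $r(t)\rightharpoonup\rs$ in $L^2_{loc}$, uniformly in $t\in I$. In particular $\phi*r$ and its spatial derivatives converge locally uniformly. The limit of the momentum equation is \eqref{eq}. The function $\rs$ satisfies \eqref{L2}, and it is not zero because $m_{R_1}$ is bounded below. So $\rs$ is an equilibrium.

\subsubsection{Step 3: The time derivative of the force}

We have no bound on $(r-\rs)/\delta$, so we cannot linearize the force directly. We linearize its time derivative instead, which is linear in $v$.

Let $\psi\in C_c^\infty(B_R)^d$, let $\widetilde\Pi=\Pi\circ\Theta$, and define
$$
F_\psi(t)=\int\widetilde\Pi(r)\div\psi+r\,\psi\cdot(\kappa\n\phi*r-A).
$$
By \eqref{high} and the bound on $rv\otimes v$, the momentum equation gives
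\begin{equation}\label{m1}
\frac d{dt}\la rv,\psi\ra=F_\psi+\la\cA v,\psi\ra+\delta\sum_k\la r\zeta_k,\psi\ra{\bf d}_k+O_{L^1(I)}(\Lambda^2).
\end{equation}
The renormalized mass equation gives the exact identity
\begin{multline*}
F_\psi'=\int\widetilde\Pi(r)\,v\cdot\n\div\psi+\big(\widetilde\Pi(r)-r\widetilde\Pi'(r)\big)\div v\ \div\psi\\
+\int rv\cdot\n\big(\psi\cdot(\kappa\n\phi*r-A)\big)-\kappa\int r\,\psi\cdot\n\phi*\div(rv).
\end{multline*}
Replacing $(r,A)$ by $(\rs,0)$ changes the right-hand side by $o(\Lambda)$ in $L^1(I)$. This follows from \eqref{vest} and the convergence of $r$ in $L^2(I;L^2_{loc})$. The tails of the convolutions are controlled by the polynomial bounds \eqref{L2} and \eqref{vest}.

Put $q=\div(\rs v)$. After this replacement and an integration by parts, the right-hand side is
$$
-\int\Pi'(\rs)\,q\,\div\psi-\kappa\int q\,\psi\cdot\n\phi*\rs+\kappa\int(\phi*q)\,\div(\rs\psi).
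$$
As $\Pi'(\rs)=\rs(W''(\rs)+\kappa)$ and $\kappa\n\phi*\rs=(W''(\rs)+\kappa)\n\rs$, this equals $-\cQ(v,\psi)$. We have proved that
\begin{equation}\label{m2}
F_\psi'=-\cQ(v,\psi)+o_{L^1(I)}(\Lambda).
\end{equation}

\subsubsection{Step 4: Conclusion}

It remains to show that $\Lambda\leq C\delta$. By \eqref{Lest}, the terms $\cQ(v,\psi)$ and $\la\cA v,\psi\ra$ are controlled by $\n v$ alone, so they are $O(\delta)$ in $L^1(I)$. We take for $\psi$ the products of $\chi$ with the basis vectors. Then \eqref{m1} and \eqref{m2} show that $\int rv\chi$ differs from an affine function of $t$ by $O(\delta)+o(\Lambda)$, uniformly on $I$.

On the other hand $\int rv\chi=\beta\int r\chi+O(D)$, and $\int r\chi\to\int\rs\chi>0$ uniformly on $I$. So there is an affine function $\ell$ with $[\beta-\ell]\leq C\delta+o(\Lambda)$. Since $\beta$ is orthogonal to $\ell$ in $L^2(-1,0)$,
$$
[\ell]\leq C\|\ell\|_{L^2(-1,0)}\leq C[\beta-\ell].
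$$
Hence $\Lambda\leq C\delta+o(\Lambda)$, that is, $\Lambda\leq C\delta$ for large $n$.

By \eqref{vest}, $v/\delta$ has a weak limit $V$. Dividing \eqref{m1} and \eqref{m2} by $\delta$ and eliminating $F_\psi$, we obtain \eqref{lin}. Finally, if $U_\infty=\lim U$, then \eqref{Z} and lower semicontinuity give $\iint\varpi(t,x+U_\infty t)|\n V|^2<\infty$. So $V$ is tempered. $\blacksquare$

\section{Stability of the equilibria}\label{s3}

\subsection{Tempered responses imply stability}

We fix a countable set $\cD\subset C_c^\infty(\R^d)^d$ which is dense in $L^2$.

\begin{prop}\label{stab}
Let $\rs$ be an equilibrium. Assume that for every $\psi\in\cD$ it has a tempered response to the kicks $(\psi,0,0,\dots)$ which vanishes for $t<0$. Then $\rs$ is stable.
\end{prop}

\textbf{Proof: } We write $(f,g)_*=\int\rs f\cdot g$, $|f|_*^2=(f,f)_*$ and $\fa(f,g)=-\la\cA f,g\ra$. For $\psi\in L^2$, Lemma \ref{app1} gives a solution of
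\begin{equation}\label{wave}
\rs\d_tz-\cA z+\cB w=0,\qquad w=\int_0^tz,\qquad z(0)=\psi ,
\end{equation}
with $z\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$. Its energy $\cE=\frac12|z|_*^2+\frac12\cQ(w,w)$ satisfies $\cE'=-\fa(z,z)$.

By the symmetry of $\fa$ and $\cQ$, the quantity $(z(t+s),z(t-s))_*-\cQ(w(t+s),w(t-s))$ does not depend on $s\in[0,t]$. Comparing $s=0$ and $s=t$, we find
\begin{equation}\label{double}
|z(t)|_*^2-\cQ(w(t),w(t))=(z(2t),\psi)_* .
\end{equation}

\textbf{1-} We first show that $\cE\geq0$ at all times. By continuity with respect to $\psi$, we may assume that $\psi\in\cD$. Integrating \eqref{lin} once, we see that the given response solves \eqref{wave}. By the Poincar\'e inequality it belongs to one of the weighted classes of Lemma \ref{app1}, so it coincides with $z$. Now
$$
\frac d{dt}(z,\psi)_*=\la\cA z,\psi\ra-\int_0^t\cQ(z,\psi).
$$
By \eqref{Lest} and temperedness, $(z(t),\psi)_*$ grows at most polynomially.

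Suppose that $\cE(t_0)=-H_0<0$. Put $w_0=w(t_0)$, choose $F_0>0$ such that $\fa(w_0,w_0)\leq2\sqrt{F_0H_0}$, and define for $t\geq t_0$
$$
F(t)=|w(t)|_*^2+\int_{t_0}^t\fa(w,w)+F_0 .
$$
The equation and the energy identity give
\begin{align*}
F'&=2(w,z)_*+2\int_{t_0}^t\fa(w,z)+\fa(w_0,w_0),\\
F''&=2|z|_*^2-2\cQ(w,w)=4\Big(|z|_*^2+\int_{t_0}^t\fa(z,z)+H_0\Big).
\end{align*}
By the Cauchy--Schwarz inequality $(F')^2\leq FF''$, so $\log F$ is convex. Moreover $F''\geq4H_0$, so $F'$ is eventually positive. Thus $F$ grows exponentially. But $F''(t)=2(z(2t),\psi)_*$ by \eqref{double}, and this grows at most polynomially. We have a contradiction.

\textbf{2-} Let $\psi\in L^2$. As $\cE\geq0$, we have $\int_0^\infty\fa(z,z)<\infty$, so $\|\n w(t)\|_{L^2}\leq C\sqrt t$. From $\cE(t)\leq\cE(0)$ and \eqref{Lest} we get
$$
|\d_tw|_*^2\leq|\psi|_*^2+C\|\n w\|_{L^2}\|w\|_{H^1}.
$$
The right-hand side is affine in $\|w\|_{L^2}$, so $\|w(t)\|_{H^1}$ grows at most polynomially. For each $s>0$, the Laplace transform $\widehat w=\int_0^\infty e^{-st}w\,dt$ therefore belongs to $H^1$, and it solves
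$$
{\mathcal T}_s\widehat w=\rs\psi,\qquad\mbox{where }{\mathcal T}_s=s^2\rs-s\cA+\cB .
$$
The form $\cQ$ is bounded on $H^1$. Since $W''+\kappa>0$ and $\n^2\phi\in L^1$, it also satisfies $\cQ(f,f)\geq-C\|f\|_{L^2}^2$. So the form of ${\mathcal T}_s$ is closed on $H^1$ and defines a self-adjoint operator on $L^2$. We have just shown that this operator is onto. Being self-adjoint, it is invertible.

The bottom of its spectrum,
$$
b(s)=\inf_{\|f\|_{L^2}=1}\big(s^2|f|_*^2+s\,\fa(f,f)+\cQ(f,f)\big),
$$
therefore never vanishes for $s>0$. It is continuous, because the infimum is a finite concave function of the two positive coefficients $s^2$ and $s$. It is positive for large $s$, hence for all $s>0$. Letting $s\to0$ gives $\cQ\geq0$. The functions $\div(\rs f)$, $f\in H^1$, are dense in $L^2$, so $\cL\geq0$. $\blacksquare$

\subsection{Structure of the stable equilibria}

We measure the defect of a density by
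$$
e(\rho)(x)=\big[P'(\rho(x))\big]_-+\int_{B_1}|\rho(x+z)-\rho(x)|\,dz .
$$
By \eqref{H}, $[P']_-$ is Lipschitz and compactly supported in $(0,\infty)$. Hence $e$ is continuous on $L^1_{loc}$, and
\begin{equation}\label{ebound}
e(\rho)\leq C(\rho+{\bf 1}_{B_1}*\rho).
\end{equation}

\begin{prop}\label{liou}
For every $\eta>0$ there is $R_0\geq1$ such that, for every stable equilibrium $\rs$, the mean of $e(\rs)$ over any ball of radius $R_0$ is less than $\eta$.
\end{prop}

\textbf{Proof: } We may centre the ball at the origin. Assume first that $\rs$ is not constant, so that the bounds of Lemma \ref{lemeq} hold. Let $f=\d_i\rs$. Using $\cL f=0$, we compute
\begin{multline*}
0\leq\la\cL(\chi_R|f|),\chi_R|f|\ra=\frac\kappa2\iint\phi(x-y)\big(\chi_R(x)-\chi_R(y)\big)^2f(x)f(y)\\
-4\kappa\iint\phi(x-y)\chi_R(x)\chi_R(y)f_+(x)f_-(y).
\end{multline*}
Thus $\iint_{B_R\times B_R}\phi(x-y)f_+(x)f_-(y)\leq CR^{d-2}$ for all $R\geq1$.

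Cover $B_R$ by the cubes $Q$ of a grid of side $\ell\leq R$. Since $\phi>0$, we get $\sum_Q\int_Qf_+\int_Qf_-\leq C_\ell R^{d-2}$. As $\rs$ is bounded, $|\int_Qf|\leq C\ell^{d-1}$, and so
$$
\int_Q|f|\leq C\ell^{d-1}+2\Big(\int_Qf_+\int_Qf_-\Big)^{1/2}.
$$
Summing over the cubes gives
\begin{equation}\label{grad}
\frac1{|B_R|}\int_{B_R}|\n\rs|\leq\frac C\ell+\frac{C_\ell}R .
\end{equation}
So this mean tends to zero as $R\to\infty$, uniformly in $\rs$. This controls the second part of $e$.

Next we test $\cL$ with $\chi_\ell(\cdot-x)$, and obtain
\begin{equation}\label{test}
\int W''(\rs(x+z))\chi_\ell(z)^2dz\geq-C\ell^{d-2}.
\end{equation}
Since $W''$ is Lipschitz on the range of $\rs$, it follows for $R\geq2\ell$ that
$$
\frac1{|B_R|}\int_{B_R}\big[W''(\rs)\big]_-\leq\frac C{\ell^2}+\frac{C\ell}{|B_{2R}|}\int_{B_{2R}}|\n\rs| .
$$
As $P'=\rho W''$, we conclude by choosing $\ell$ large and then $R$ large. If $\rs$ is constant, letting $\ell\to\infty$ in \eqref{test} gives $e(\rs)=0$. $\blacksquare$

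\section{Proof of Theorem \ref{main}}\label{s4}

Fix $\eta>0$. Take $R_0$ from Proposition \ref{liou} and put $R_1=R_0+1$. For the solution seen from the random origin, consider the event
$$
\Omega_\ee=\Big\{\frac1{|B_{R_0}|}\int_{-1}^0\int_{B_{R_0}}e(\rho)\geq\eta\Big\}.
$$
We will show that $\PP(\Omega_\ee)\to0$. Suppose instead that $\PP(\Omega_{\ee_n})\geq c>0$ for a sequence $\ee_n\to0$, and let $\PP_n$ be the probability conditioned on $\Omega_{\ee_n}$.

\subsection{Step 1: The limit law}

With the notations \eqref{frame}, let
$$
Y_n=\Big(r_{|t<0},\ v/\delta,\ (\zeta_k)_{k\geq0}\Big)\in L^1_{loc}([-1,0]\times\R^d)\times\R^\N\times C(\R^d;\R^d)^\N .
$$
Here we identify $v/\delta$ with its integrals against a countable dense family of test functions, chosen to contain a dense family of test functions supported in $\{t<0\}$. The product space is Polish.

By \eqref{ebound}, $m_{R_1}$ is bounded away from zero on $\Omega_{\ee_n}$. So Proposition \ref{linprop} applies to any sequence of realizations taken in the events $\Omega_{\ee_n}\cap\{Z\leq K\}$, with $n\to\infty$. Let $\cC_K$ be the set of all limit points of the corresponding values of $Y_n$. As every such sequence has a convergent subsequence, $\cC_K$ is compact, and the distance from $Y_n$ to $\cC_K$ tends to zero uniformly on these events.

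By Lemma \ref{lemZ}, $\PP_n(Z>K)\leq C/K$. The laws of $Y_n$ are therefore tight. A subsequence converges to a law which gives mass at least $1-C/K$ to $\cC_K$, and so is carried by $\cC=\bigcup_{K\in\N}\cC_K$.

For each $(\rs,V,\zeta)\in\cC$, the function $\rs$ is an equilibrium and $V$ is a tempered response to $\zeta$. Passing to the limit in the definition of $\Omega_{\ee_n}$, we find a vector $U$ such that
$$
\frac1{|B_{R_0}|}\int_{-1}^0\int_{B_{R_0}(-Ut)}e(\rs)\,dx\,dt\geq\eta .
$$
By Proposition \ref{liou}, \emph{no equilibrium occurring in $\cC$ is stable}.

\subsection{Step 2: Shifting one kick}

The event $\Omega_{\ee_n}$, the path $X$ and the past $(r,v)_{|t<0}$ are determined by $(k_0,x_0)$ and $\cF_{k_0}$. Given this information, the kicks at times $k_0,k_0+1,\dots$ are independent and have their original law, which is invariant under translations. So under $\PP_n$ the fields $\zeta_k$, $k\geq0$, are independent copies of $\xi_1$, independent of the past. Under the limit law, $\zeta_0$ is thus a Gaussian field with Cameron--Martin space $H^3$, and it is independent of $(\rs,V_{|t<0},(\zeta_k)_{k\geq1})$.

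Let $\cN$ be the image of $\cC$ under the continuous map $(\rs,V,\zeta)\mapsto(\rs,V_{|t<0},\zeta)$. It is $\sigma$-compact and has full measure. By the Cameron--Martin theorem \cite{Bo}, a Gaussian measure is equivalent to its translate by any element of its Cameron--Martin space. As $\cD\subset H^3$ is countable, almost every point $(\rs,V_{|t<0},\zeta)$ of $\cN$ satisfies
$$
\big(\rs,\ V_{|t<0},\ (\zeta_0+\psi,\zeta_1,\zeta_2,\dots)\big)\in\cN\qquad\mbox{for all }\psi\in\cD .
$$
Fix such a point. For each $\psi\in\cD$ we have two tempered responses of the same equilibrium which agree for $t<0$. Their difference is a tempered response to $(\psi,0,0,\dots)$ and vanishes for $t<0$. By Proposition \ref{stab}, $\rs$ is stable. This contradicts Step 1, so $\PP(\Omega_\ee)\to0$.

\subsection{Step 3: Conclusion}

The mean value which defines $\Omega_\ee$ has bounded second moment, by \eqref{ebound} and \eqref{energy}. Its expectation is therefore at most $\eta+o(1)$. This expectation is the expected mean of $e(\rho)$ over a period cell and the times $(1,k_1)$, and the time interval $(0,1)$ is negligible. We return to the original variables. Since $\eta$ is arbitrary,
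$$
\E\int_0^T\!\!\int\big[P'(\rho_\ee)\big]_-\to0\quad\mbox{and}\quad\int_{B_1}\alpha_\ee(z)\,dz\to0,
$$
where $\alpha_\ee(z)=\E\int_0^T\!\int|\rho_\ee(t,x+\ee z)-\rho_\ee(t,x)|$.

The function $\alpha_\ee$ is subadditive. Averaging $\alpha_\ee(z)\leq\alpha_\ee(z')+\alpha_\ee(z-z')$ over $z'\in B_{1/2}$ gives $\alpha_\ee(z)\to0$ for $z\in B_{1/2}$, and then for all $z$. Interpolation with the $L^4$ bound on $\rho_\ee$ proves \eqref{concl}. The capillary energy tends to zero by dominated convergence.

As the solutions were arbitrary, the convergence is uniform over all solutions with given $T$, $E_0$ and $\theta_0$. Take $T=E_0=j$ and $\theta_0=1/j$. There are numbers $\ee_j$, decreasing to $0$, such that the two quantities in the last display are at most $1/j$ for $\ee\leq\ee_j$. It suffices to set $\theta_*=1/j$ on $(\ee_{j+1},\ee_j]$. $\blacksquare$

\subsection{Proof of Corollary \ref{coro}}

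The $k$-th kick changes the energy by $\sqrt{\theta\ee}\int\rho u\cdot\xi_k+\frac{\theta\ee}2\int\rho|\xi_k|^2$. Up to time $T$, the first terms form a martingale of variance $O(\theta)$, by \eqref{energy}. The second terms have a sum of mean $O(\theta)$. By Doob's inequality, the total energy input tends to zero in $L^1(\PP)$, uniformly on $[0,T]$. Similarly, for a test field $\Psi$, the contribution $\sqrt{\theta\ee}\sum_k\int\rho\,\xi_k\cdot\Psi$ of the kicks has mean zero and variance $O(\theta)$. The viscous term is $O(\sqrt\ee)$ in $L^1(\PP)$.

Symmetrizing as in \eqref{sym}, we write the action of the capillary force on $\Psi$ as
$$
\frac\kappa2\int\rho^2\,\div(\Psi-\phi_\ee*\Psi)-\frac\kappa4\iint\n\phi_\ee(x-y)\cdot\big(\Psi(x)-\Psi(y)\big)\big(\rho(x)-\rho(y)\big)^2 .
$$
The first term tends to zero. The second is bounded by
$$
C\int|z||\n\phi(z)|\int|\rho(x+\ee z)-\rho(x)|^2dx\,dz ,
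$$
whose time integral tends to zero in $L^1(\PP)$ by \eqref{concl}.

We choose a subsequence along which all these convergences, and that of $\int_0^T\!\int[P'(\rho_\ee)]_-$, hold almost surely, for all integers $T$ and a countable dense set of test fields. The equations and the energy bound follow. Since $[P']_-$ is bounded and continuous, its integral against the Young measure vanishes almost everywhere. $\blacksquare$

\section{Proof of Theorem \ref{local}}\label{s5}

We use the same rescaling and the same random origin, but no moving frame. In \eqref{Z} we drop the last sum and replace the first integrand by $\tau^2+\tau_x^2+v^2+\delta^{-2}v_x^2$. The energy estimate again gives $\E Z\leq C$. We define
$$
e(\tau)=[p'(\tau)]_++\int_{-1}^1|\tau(\cdot+z)-\tau|\,dz .
$$
An equilibrium is now a solution of $\kappa\tau_*''+p(\tau_*)=c$, with $c$ constant, which grows at most polynomially. Stability and tempered responses are defined as before, with $\rs$ replaced by $1$ in \eqref{lin}, and with
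$$
\cA=\nu\d_x^2,\qquad\cL=-\kappa\d_x^2-p'(\tau_*),\qquad\cQ(V,\psi)=\int V_x\,\cL\psi_x .
$$
It is enough to prove the analogues of the three propositions. The argument of Section \ref{s4} then applies, with $X=0$ and without the final interpolation.\\

\textbf{-Proposition \ref{linprop}.} If $Z$ is bounded, then $\tau$ is bounded in $H^1_{loc}$ in space and time, and $\d_t\tau\to0$. So a subsequence converges in $L^2_{loc}$ to a function $\tau_*(x)$ with $\int\la x\ra^{-4/3}(\tau_*^2+\tau_*'^2)<\infty$. Differentiating the momentum equation in time gives the exact identity
$$
\frac d{dt}\Big(\frac d{dt}\la v,\psi\ra+\nu\la v_x,\psi_x\ra-\delta\sum_k\la\xi_k,\psi\ra{\bf d}_k\Big)=\int v_x\big(p'(\tau)\psi_x+\kappa\psi_{xxx}\big).
$$
Hence $\la v,\chi\ra$ is affine up to $O(\delta)$ on bounded time intervals. Let $U+At$ be the affine projection of $\bar v$ in $L^2(-1,0)$. Then $U$ and $A$ are bounded, and $(v-U-At)/\delta$ is bounded in $L^2_{loc}H^1_{loc}$. Its weak limit is tempered and satisfies \eqref{lin}.

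The limit of the momentum equation is $(p(\tau_*)+\kappa\tau_*'')'=-A_\infty$, where $A_\infty=\lim A$. Testing with $\chi_R$ gives $|A_\infty|R\leq CR^{1/6}$. So $A_\infty=0$, and $\tau_*$ is an equilibrium.\\

\textbf{-Proposition \ref{stab}.} We use Lemma \ref{app2} in place of Lemma \ref{app1}. The first part of the proof is unchanged. In the second part, polynomial growth of $w$ in $H^2$ follows from
$$
\|\d_tw\|_{L^2}^2+\kappa\|w_{xx}\|_{L^2}^2\leq\|\psi\|_{L^2}^2+C\|w_x\|_{L^2}^2 .
$$
The form of ${\mathcal T}_s$ is closed on $H^2$, and $\cQ(f,f)\geq-C\|f\|_{L^2}^2$ by interpolation. As before we get $\cQ\geq0$. Derivatives of $H^2$ functions are dense in $H^1$, so $\cL\geq0$.\\

\textbf{-Proposition \ref{liou}.} For large $M$, the function $y=(\tau_*-M)_+$ satisfies $\kappa y''\geq c_0y$. It grows at most polynomially, so it vanishes. In the same way $\tau_*$ is bounded below. The equation then gives $p(\inf\tau_*)\leq c\leq p(\sup\tau_*)$, so the non-constant equilibria take their values in a fixed compact interval.

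If such an equilibrium is stable, $\tau_*'$ has at most one zero. Otherwise $\cL$ would have the Dirichlet eigenvalue $0$ on a bounded interval, and a negative eigenvalue on any larger one. Therefore $\int_\R|\tau_*'|\leq C$, which replaces \eqref{grad}. Inequality \eqref{test} holds with $-p'$ in place of $W''$, and we conclude as before. $\blacksquare$

\section{Appendix}

We prove here the two results on the linear system \eqref{wave} that were used above. In both, $\omega=\la x\ra^{-N}$ with $N\geq0$.

\begin{lem}\label{app1}
Let $\rs$ be an equilibrium of the non-local model and let $\psi\in L^2$. Then \eqref{wave} has a solution $z\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$, which depends continuously on $\psi$. It is the only solution such that $\omega z\in L^2_{loc}(\R_+;H^1)$.
\end{lem}

\textbf{Proof: } The field $\tilde z=\omega z$ solves
$$
\rs\d_t\tilde z-\omega\cA\omega^{-1}\tilde z=-\omega\cB\omega^{-1}\int_0^t\tilde z .
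$$
The operator $\omega\cA\omega^{-1}-\cA$ is of first order with bounded coefficients. The operator $\omega\cB\omega^{-1}$ is bounded from $H^1$ to $H^{-1}$, by Lemma \ref{lemeq} and the decay of $\phi$.

By the theorem of J.-L. Lions \cite{LM}, the parabolic problem on the left, with datum in $L^2$ and source in $L^2(0,t_1;H^{-1})$, has a unique solution in $L^2(0,t_1;H^1)$. This solution is continuous with values in $L^2$, and it is bounded by the data uniformly for $t_1\leq1$. Integration in time has norm at most $t_1$ on $L^2(0,t_1;H^1)$. So for small $t_1$ a contraction argument gives existence and uniqueness, and it can be repeated on successive intervals of the same length. We use existence for $N=0$ and uniqueness for every $N$. $\blacksquare$

\begin{lem}\label{app2}
The same statement holds for the local model. In addition, $w\in C(\R_+;H^2)\cap L^2_{loc}(\R_+;H^3)$.
\end{lem}

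\textbf{Proof: } The equation is $w_{tt}-\nu w_{xxt}+\kappa w_{xxxx}=-(p'(\tau_*)w_x)_x$. Let $\Gamma(t)$ be the fundamental solution of the left-hand side, with $\Gamma(0)=0$ and $\d_t\Gamma(0)$ the Dirac mass. Its Fourier transform is $t\,k(t\sigma^2)$, where $k$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. Hence $\Gamma(t,x)=\sqrt t\,\Gamma_1(x/\sqrt t)$ for a Schwartz function $\Gamma_1$.

By duality with Schwartz functions, every solution in the weighted class satisfies
$$
w_x(t)=\Gamma_x(t)*\psi-\int_0^t\Gamma_{xx}(t-s)*\big(p'(\tau_*)w_x(s)\big)\,ds .
$$
On bounded time intervals, $\Gamma_{xx}$ is bounded in $L^1(\la x\ra^Ndx)$. So this integral equation has a unique solution with $\omega w_x\in C(\R_+;L^2)$, and $w_x$ determines $w$ by the Duhamel formula. For $N=0$ the source belongs to $L^2_{loc}H^{-1}$. The stated regularity then follows from the form of $\widehat\Gamma$, Young's inequality in time and the Plancherel theorem. $\blacksquare$

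\begin{thebibliography}{99}
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani and M. Novaga, Convergence of the one-dimensional Cahn--Hilliard equation, arXiv:1202.1735.
\bibitem{Bo} V. I. Bogachev, \textit{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{CCS} X. Cabr\'e, E. Cinti and J. Serra, Stable solutions to the fractional Allen--Cahn equation in the nonlocal perimeter regime, arXiv:2111.06285.
\bibitem{CH1} F. Charve and B. Haspot, Convergence of capillary fluid models: from the non-local to the local Korteweg model, \textit{Indiana Univ. Math. J.} 60 (2011).
\bibitem{CH2} F. Charve and B. Haspot, Existence of global strong solution and vanishing capillarity-viscosity limit in one dimension for the Korteweg system, arXiv:1110.5154.
\bibitem{CHNPS} Y. Chen, Q. He, D. Niu, Y. Peng and X. Shi, Stability of admissible solutions for coexisting phase transitions for one-dimensional compressible van der Waals fluids, arXiv:2608.20060.
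\bibitem{DPS} D. Donatelli, L. Pescatore and S. Spirito, Invariant measures for the one-dimensional stochastic Navier--Stokes--Korteweg equations, arXiv:2606.07423.
\bibitem{Fe} E. Feireisl, \textit{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.
\bibitem{Fr} H. Frid, Measure-valued solutions to initial-boundary value problems for certain systems of conservation laws: existence and dynamics, \textit{Trans. Amer. Math. Soc.} 348 (1996), 51--76.
\bibitem{FL} H. Frid and I-S. Liu, Oscillation waves in Riemann problems for phase transitions, \textit{Quart. Appl. Math.} 56 (1998), 115--135.
\bibitem{GS} Th. Gallay and S. Slijep\v cevi\'c, Distribution of energy and convergence to equilibria in extended dissipative systems, arXiv:1212.1573.
\bibitem{GL} P. Germain and P. G. LeFloch, Finite energy method for compressible fluids: the Navier--Stokes--Korteweg model, \textit{Comm. Pure Appl. Math.} 69 (2016).
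\bibitem{GT} Y. Guo and I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, \textit{SIAM J. Math. Anal.} 42 (2010).
\bibitem{GSW} P. Gwiazda, A. \'Swierczewska-Gwiazda and E. Wiedemann, Weak-strong uniqueness for measure-valued solutions of some compressible fluid models, \textit{Nonlinearity} 28 (2015).
\bibitem{Ha} B. Haspot, Existence of global weak solution for compressible fluid models with a capillary tensor for discontinuous interfaces, arXiv:0803.1930.
\bibitem{JL} K. T. Joseph and P. G. LeFloch, Singular limits in phase dynamics with physical viscosity and capillarity, arXiv:math/0701007.
\bibitem{KP} R. J. Knops and L. E. Payne, Growth estimates for solutions of evolutionary equations in Hilbert space with applications in elastodynamics, \textit{Arch. Rational Mech. Anal.} 41 (1971).
\bibitem{KS} S. Kuksin and A. Shirikyan, \textit{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
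\bibitem{LF} P. G. LeFloch, \textit{Hyperbolic Systems of Conservation Laws. The Theory of Classical and Nonclassical Shock Waves}, Birkh\"auser, 2002.
\bibitem{LM} J.-L. Lions and E. Magenes, \textit{Non-Homogeneous Boundary Value Problems and Applications}, Vol. 1, Springer, 1972.
\bibitem{Li} P.-L. Lions, \textit{Mathematical Topics in Fluid Mechanics}, Vols. 1 and 2, Oxford University Press, 1996 and 1998.
\bibitem{Pe} R. Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, \textit{Ann. Probab.} 18 (1990).
\bibitem{Ro} C. Rohde, On local and non-local Navier--Stokes--Korteweg systems for liquid-vapour phase transitions, \textit{Z. Angew. Math. Mech.} 85 (2005).
\bibitem{Sl} M. Slemrod, Admissibility criteria for propagating phase boundaries in a van der Waals fluid, \textit{Arch. Rational Mech. Anal.} 81 (1983).
\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, \textit{Arch. Rational Mech. Anal.} 141 (1998).
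\end{thebibliography}

\end{document}
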